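\documentclass[10pt,twocolumn,prl,aps,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{A proof of the quantum phase transition in the one-dimensional dipolar water chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations in a truncated rotational basis indicate that a chain of water molecules undergoes a quantum phase transition (QPT) as its spacing is reduced. We prove that such a transition occurs in the infinite chain of rigid molecules with point-dipole interactions, keeping every rotational state and the whole $1/r^3$ tail. At spacings of at least 16.5~\AA, \emph{para}-water is paraelectric and has a gap to all dipole excitations. At spacings of at most 5~\AA, it has ferroelectric long-range order and a tunnel splitting that is exponentially small in the chain length. The result extends to every rigid top with its dipole along a principal axis: the critical coupling lies between $0.1$ and $5$ times the sum of the two rotational constants transverse to the dipole. The paraelectric bound also covers arbitrary \emph{ortho}-\emph{para} mixtures. The proofs are analytic and do not determine critical exponents.
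\end{abstract}
\maketitle

Confined polar molecules offer a simple mechanism for a quantum phase transition (QPT): rotation delocalizes their orientations, while dipolar forces align them. Water is of particular interest, since signs of dipolar ordering have been seen in beryl~\cite{beryl}, cordierite~\cite{cordierite} and carbon nanotubes~\cite{cnt}. For a linear chain of \emph{para}-water, Serwatka, Melko, Burkov and Roy~\cite{smbr} predicted a QPT as a function of the spacing $R$. Their density matrix renormalization group calculations used an \emph{ab initio} potential, a few hundred molecules and mainly the rotational states with $j\le1$, and gave the exponents of the (1+1)-dimensional Ising class. Similar numerical evidence exists for point-dipole chains of linear rotors~\cite{linear}, endofullerenes~\cite{endo} and planar rotors~\cite{planar,hindered}. The two phases of the planar chain have recently been described by perturbative and harmonic approximations~\cite{effective}.

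To our knowledge, the transition has not been proved for any of these chains. Infrared bounds give order for classical dipoles in three dimensions~\cite{giuliani} and for ground states of planar quantum rotors in two or more~\cite{wps}, but the relevant integral diverges for a chain. Contour methods give order for scalar fields and anisotropic magnets~\cite{gjs,fl}, and general perturbation theory gives a gap for sufficiently weak couplings of finite range~\cite{yarotsky}. Water combines an unbounded, asymmetric rotational spectrum with a long-range interaction whose transverse part is frustrated.

In this letter we prove that the dipolar water chain has a QPT, and we enclose its critical distance in an explicit interval. We place $N$ molecules along the $z$ axis with periodic boundary conditions,
\begin{align}
H&=\sum_iK_i+g\sum_{i<j}v_{ij}\,(x_ix_j+y_iy_j-2z_iz_j),\label{H}\\
K&=A\hat J_a^2+B\hat J_b^2+C\hat J_c^2 .\nonumber
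\end{align}
Here $\ev_i=(x_i,y_i,z_i)$ is the direction of the dipole, which lies along the body axis $b$. The couplings are $v_{ij}=\sum_{m\in\mathbb Z}|i-j+mN|^{-3}$ and $g=\mu^2/(4\pi\epsilon_0R^3)$. We assume $A\ge C>0$ and $B>0$. For water we take $(A,B,C)=(27.877,14.512,9.285)$~cm$^{-1}$ and $\mu=1.855$~D~\cite{constants}, so that $g=17322\,(\text{\AA}/R)^3$~cm$^{-1}$.

\emph{Para} states are even under the rotation by $\pi$ about $b$, and \emph{ortho} states are odd. All molecules are \emph{para} unless stated otherwise. Linear rotors are included as the case $A=C$, $\hat J_b=0$. Let $\Pi$ rotate every molecule by $\pi$ about its $a$ axis. This symmetry reverses all dipoles. We write $E_0$ for the ground state energy, $E_{\rm odd}$ for the lowest energy with $\Pi=-1$, and $P=N^{-1}\sum_iz_i$ for the polarization. Brackets denote ground state averages, with equal weights in case of degeneracy.

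\textbf{Theorem.} \emph{Let $\Delta=A+C$ and $\zeta=\zeta(3)$.}

\emph{(i) Let $g<\Delta/(8\zeta)$ and $\gamma=\sqrt{\Delta(\Delta-8\zeta g)}$. For every $N$,}
\begin{equation}
E_{\rm odd}-E_0\ge\gamma,\qquad \langle P^2\rangle\le\frac{\Delta}{\gamma N},
\end{equation}
\emph{and $|\langle z_iz_j\rangle|\le{\rm const}\cdot r^{-3}$ at distance $r$, uniformly in $N$. If ortho molecules are present, in any arrangement, the same holds with $\Delta=A-C$.}

\emph{(ii) Let $g\ge5\Delta$, or, for the constants of water, let $g\ge138.5$~cm$^{-1}$. For all sufficiently large even $N$,}
\begin{equation}
\langle P^2\rangle\ge\frac1{100},\quad E_{\rm odd}-E_0\le{\rm const}\cdot g\,10^{-N/50000}.
\end{equation}

The order parameter $\liminf_N\langle P^2\rangle$, taken over even $N$, thus vanishes on one interval of spacings and is positive on another. It cannot be analytic in between. For \emph{para}-water, the supremum $R_c$ of the spacings with long-range order satisfies
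\begin{equation}
5~\text{\AA}\le R_c\le16.5~\text{\AA}.
\end{equation}
Every \emph{ortho}-\emph{para} mixture is paraelectric for $R\ge20.8$~\AA, although the \emph{ortho} ground level is degenerate. For linear rotors, the transition seen numerically near $g=\Delta/2$~\cite{linear} lies inside our interval. We now describe the argument. The complete proofs are in the supplementary material.

At large distances, the key observation is that each interaction changes the parity of two molecules. In imaginary time, the intervals during which molecules are odd therefore join into unbranched paths, and exactly one path connects the two dipoles of a correlation function. The path costs an energy of at least $\Delta$ per unit time and a factor of at most $2gv_{ij}$ per jump. The sum over paths converges for $8\zeta g<\Delta$. Such paths are familiar from the transverse-field Ising model~\cite{parity}, where their weights are positive. We bound them by operator norms instead, which makes the signs of the rotor matrix elements irrelevant. As an application, consider H$_2$O@C$_{60}$, with a screened dipole of about 0.5~D~\cite{meier} and a spacing of 10~\AA. Then $g\approx1.3$~cm$^{-1}$, below the bound of $1.93$~cm$^{-1}$ for mixtures. With gas-phase rotational constants, the model is therefore paraelectric for every nuclear spin composition. For pure \emph{para}-water this was found numerically in Ref.~\cite{endo}.

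At short distances, the $1/r^3$ tail helps. The stiffness of the axial polarization at wave number $0<k\le\pi$ is
\begin{equation}
L(k)=4g\sum_{r\ge1}\frac{1-\cos kr}{r^3}\ge2gk^2\left(\tfrac32-\ln k\right).\label{L}
\end{equation}
Because of the logarithm, the infrared bound on the fluctuations within $n$ molecules grows only like $\sqrt{\ln n}$. Very long blocks can then be shown to be polarized.

To exploit this, we combine a variational estimate with reflection positivity~\cite{fss,dls,fils} and obtain the operator inequality
\begin{equation}
H-E_0\ge(f,z)-\tfrac12(f,L^{-1}f)+\sum_i\theta_i(z_*^2-z_i^2).\label{master}
\end{equation}
Here $z_*^2=0.525$, $L$ is the matrix with symbol $L(k)$, and $(f,z)=\sum_if_iz_i$. The inequality holds whenever $\sum_if_i=0$ and $0\le\theta_i\le U=5\zeta g/4$. Its last term keeps the dipoles near the axis on average, and the other two limit the variation of $z$. Hence the mean of $z$ over a space-time block of $10^4$ molecules is rarely small and rarely differs much between overlapping blocks. We show that $m$ separated blocks all violate these conditions with probability at most $0.0021^m$. A Peierls argument for block averages, in the spirit of Ref.~\cite{gjs}, then gives part (ii).

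Finally, we consider symmetry breaking by an axial field, $H\to H-hNP$ with $h>0$, following Ref.~\cite{khl}. Let $\Psi$ be the ground state in case (ii). A double commutator gives $\langle P(H-E_0)P\rangle\le A/N$. The trial state $(\Psi+P\Psi/\|P\Psi\|)/\sqrt2$ thus has polarization at least $0.1$ and energy at most $E_0+50A/N$. Since the ground state energy is concave in $h$,
\begin{equation}
\langle P\rangle_h\ge0.1-\frac{50A}{hN^2}.
\end{equation}
The infinite chain therefore keeps a finite polarization in an arbitrarily weak field.

Several questions remain for future work. We have not shown that the transition is unique or continuous, so its Ising character still rests on Ref.~\cite{smbr}. The interval for $R_c$ is wide, and order is proved only for the \emph{para} species. Equation~(\ref{H}) also omits the higher multipoles contained in an \emph{ab initio} potential, which are not negligible at 5~\AA. Including them requires a substitute for reflection positivity.

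\onecolumngrid
\section*{Supplementary material}

\subsection*{Disordered phase}

Let $\Pi_i$ rotate molecule $i$ by $\pi$ about its $a$ axis. It commutes with $K_i$ and reverses $\ev_i$. The product of the $\pi$ rotations about $a$, $b$ and $c$ is the identity, and $\hat J_\nu^2\ge1$ on states that are odd about an axis $\nu$. Hence \emph{para} states with $\Pi_i=-1$ have $K\ge A+C$. \emph{Ortho} states have $K\ge A+B$ if $\Pi_i=-1$, and $K\ge B+C$ if $\Pi_i=1$. All three values are attained at $j=1$. Let $Z_i$ be the partition function of the free molecule $i$, let $Z_i^{\rm odd}$ be its odd part, and put $e^{-\beta\Delta_\beta}=\max_iZ_i^{\rm odd}/Z_i$. As $\beta\to\infty$, $\Delta_\beta$ tends to the $\Delta$ of part (i).

Let $Z=\tr\,e^{-\beta H}$. Expand $Z^{-1}\tr[e^{-(\beta-t)H}z_je^{-tH}z_i]$ in a Dyson series in the pair terms of Eq.~(\ref{H}), and sum separately over the parities of the molecules. The series converges absolutely, since the pair terms have norm at most $2gv_{kl}$. Each pair term changes the parity of both its molecules, and each source $z$ changes that of one. Thus, on each molecule on which it acts, every operator is the endpoint of exactly one time interval in which that molecule is odd. These intervals join at the pair terms into disjoint loops and one open path from $(i,0)$ to $(j,t)$.

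Fix the path and sum over everything else. While the path occupies a set $S$ of molecules, these are odd and do not interact, and the others are unrestricted. The result is the trace of a product of the path's vertices and of factors $e^{-t'H_S}Q_S$. Here $H_S$ is $H$ without the pair terms touching $S$, and $Q_S$ projects each molecule of $S$ onto odd parity. The omitted terms have zero thermal mean with respect to $H_S$. The Peierls-Bogoliubov inequality therefore gives $\tr\,e^{-\beta H_S}\le Z$, and so $\tr(e^{-\beta H_S}Q_S)\le Ze^{-\beta\Delta_\beta|S|}$. By H\"older's inequality for traces, a path of total duration $T$ contributes at most $e^{-\Delta_\beta T}\prod2gv_{kl}$ in absolute value.

We drop self-avoidance and unroll the time circle. The correlation is then bounded by $\sum_{m\in\mathbb Z}G(j-i,t+m\beta)$, where
\begin{equation}
G(r,t)=\sum_{p\ge0}(2gv)^{*p}(r)\,\big(e^{-\Delta_\beta|\cdot|}\big)^{*(p+1)}(t)
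\end{equation}
and $*$ denotes convolution. We have $\sum_jv_{ij}\le2\zeta$, and $e^{-\Delta|t|}$ has Fourier transform $2\Delta/(\omega^2+\Delta^2)$. Summing the geometric series gives, for large $\beta$,
\begin{equation}
\sum_rG(r,t)\le\frac{\Delta_\beta}{\gamma_\beta}e^{-\gamma_\beta|t|},\qquad\gamma_\beta^2=\Delta_\beta(\Delta_\beta-8\zeta g).\label{G}
\end{equation}
Letting $\beta\to\infty$ yields $N\langle P^2\rangle\le\Delta/\gamma$. In a walk of $p$ jumps over a distance $r$, one jump has length at least $r/p$. Hence $G(r,0)\le{\rm const}\cdot r^{-3}\sum_pp^4(8\zeta g/\Delta_\beta)^p$, which proves the decay of correlations.

For the gap, expand $Z^{-1}\tr(\Pi e^{-\beta H})$ in the same way. The operator $\Pi$ supplies a factor $-1=1-2$ for each loop with odd winding number in time. Multiply out these factors, and apply the preceding bound to the loops that carry a factor $-2$. This gives
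\[
|Z^{-1}\tr(\Pi e^{-\beta H})-1|\le e^{2W}-1,\qquad W=N\sum_{m\ne0}G(0,m\beta).
\]
By Eq.~(\ref{G}), the thermal weight of the odd sector is $O(Ne^{-\beta\gamma_\beta})$. Letting $\beta\to\infty$ gives $E_{\rm odd}-E_0\ge\gamma$ and completes part (i).

\subsection*{Dipolar sums}

Write $r^{-3}=\int_0^1\chi^r\,d\nu(\chi)$ with $d\nu=(\ln\chi)^2d\chi/(2\chi)$, and put $d=2-2\cos k$. Geometric series give
\begin{align}
\sum_{r\ge1}\chi^r(1-\cos kr)&=\frac{\chi(1+\chi)}{2(1-\chi)}\,\frac{d}{(1-\chi)^2+\chi d},\label{s1}\\
\sum_{r\ge1}\chi^r\cos kr&=-\frac{\chi}{1+\chi}+\frac{\chi(1-\chi)}{1+\chi}\,\frac{1+\cos k}{(1-\chi)^2+\chi d}.\label{s2}
\end{align}
The last denominator is at most $(1+\chi)^2$. Integrating Eq.~(\ref{s2}), we find
\begin{equation}
\sum_{r\ge1}\frac{\cos kr}{r^3}\ge-\frac{3\zeta}4+(1+\cos k)\ln2.\label{trans}
\end{equation}
Equation~(\ref{L}) follows by integrating $L''(k)=-4g\ln(2\sin\frac k2)\ge-4g\ln k$ twice.

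By Eq.~(\ref{s1}), $L(k)=\varphi(d)$, where $\varphi$ is a positive mixture of functions $d/(d+\epsilon)=1-\epsilon/(d+\epsilon)$ with $\epsilon>0$. Thus $L(k)$ increases on $[0,\pi]$, and $\varphi$ is operator monotone. As a matrix, $L=\varphi(D)$, where $(u,Du)=\sum_i(u_{i+1}-u_i)^2$. For an interval $I$ of sites, let $D_I$ keep only the bonds inside $I$, and put $L_I=\varphi(D_I)$. Its eigenvectors are cosines, with eigenvalues $L(\pi j/|I|)$, $0\le j<|I|$. For disjoint intervals, $D\ge\bigoplus D_I$ implies $L\ge\bigoplus L_I$ (see Ref.~\cite{kw} for such bracketing in general). If $f$ is supported on these intervals and has zero sum on each, then
\begin{equation}
(f,L^{-1}f)=\sup_u\,[2(f,u)-(u,Lu)]\le\sum_I(f,L_I^{-1}f).\label{neu}
\end{equation}

\subsection*{Variational bound}

From now on we assume the hypotheses of part (ii). The heat kernel on $SO(3)$ is positive, so the ground state $\Psi$ on the full space $L^2(SO(3))^{\otimes N}$ is unique and positive. It is therefore even and \emph{para}, and we may work on the full space. We claim that
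\begin{equation}
H-E_0\ge U\sum_i(z_*^2-z_i^2).\label{apriori}
\end{equation}
In this subsection we omit terms $O(gN^{-3})$ per molecule, which arise because molecules do not interact with their own periodic images. The final inequalities have a margin proportional to $g$ that absorbs them.

The axial interaction equals $\frac12(z,Lz)-2\zeta g\sum_iz_i^2$, and $\frac12(z,Lz)\ge g\sum_i(z_{i+1}-z_i)^2$. Let $\tilde\ev=(-x,-y,z)$ and $\sigma_i=\ev_i\cdot\tilde\ev_{i+1}$. Applying Eq.~(\ref{trans}) to the transverse interaction, we find for the total potential $V$
\[
V+2\zeta gN\ge\sum_i\big[U(1-z_i^2)+g\ln2\,(1-\sigma_i)\big].
\]

Let $X_a$ and $X_c$ be the real vector fields that generate rotations about $a$ and $c$. For a fixed vector $\mathbf w$, the function $\phi=\mathbf w\cdot\ev$ satisfies $X_a^2\phi=X_c^2\phi=-\phi$ and $(X_a\phi)^2+(X_c\phi)^2=|\mathbf w\times\ev|^2$. Expanding $\|(\sqrt AX_a-X_a\phi)\psi\|^2+\|(\sqrt CX_c-X_c\phi)\psi\|^2\ge0$ gives
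\[
K\ge S\,\mathbf w\cdot\ev-|\mathbf w\times\ev|^2,\qquad S=\sqrt A+\sqrt C .
\]
Any smaller $S>0$ is also allowed, because lowering $A$ and $C$ lowers $K$. On molecule $i$, choose $\mathbf w=p(\tilde\ev_{i-1}+\tilde\ev_{i+1})$. Then $|\mathbf w\times\ev_i|^2\le2p^2(2-\sigma_{i-1}^2-\sigma_i^2)$, and
\begin{equation}
H+2\zeta gN\ge\sum_i\big[U(1-z_i^2)+F(\sigma_i)\big],\qquad F(\sigma)=g\ln2\,(1-\sigma)-4p^2(1-\sigma^2)+2Sp\,\sigma .
\end{equation}

For an upper bound we use the state $\prod_ie^{\kappa z_i/2}$. It has $\langle z\rangle=\coth\kappa-1/\kappa$ and $\langle K\rangle=\Delta\kappa\langle z\rangle/4$. For $\kappa\ge8$ this gives
\begin{equation}
\frac{E_0}N+2\zeta g\le\mathcal E=\frac{\Delta(\kappa-1)}4+2\zeta g\Big(\frac2\kappa-\frac1{\kappa^2}\Big)+10^{-6}\Delta .
\end{equation}
Equation~(\ref{apriori}) follows if $\mathcal E-\min F<0.475\,U$. We parametrize $g$ by $\alpha\ge1$ and choose:
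\[
\begin{array}{l|cccc|cccc}
&g&\kappa&p&S&\mathcal E\le&\min F\ge&\mathcal E-\min F\le&0.475\,U\ge\\ \hline
\text{water (cm}^{-1})&138.5\alpha^2&8\alpha&3\alpha&8.32&157.6\alpha-14.4&45.2\alpha&98\alpha^2&98.8\alpha^2\\
\text{any top }(\Delta=1)&5\alpha^2&9\alpha&0.6\alpha&1&4.93\alpha-0.39&1.13\alpha&3.41\alpha^2&3.56\alpha^2
\end{array}
\]
To bound $F$, note that its first two terms have a nonnegative sum, since $8p^2\le g\ln2$. So $F$ is at least $\alpha$ times its value at $\alpha=1$. That value is at least $60-46.08\sigma+36\sigma^2$ in the first row and $2.025-2.265\sigma+1.44\sigma^2$ in the second. This proves Eq.~(\ref{apriori}). In both rows we also have $g\ge4.967A$.

\subsection*{Reflection positivity}

We prove Eq.~(\ref{master}) by the method of Refs.~\cite{dls,fils}. For an array $\mathbf c=(u_i,\theta_i)_i$, let $E(\mathbf c)$ be the ground state energy of
\[
H(\mathbf c)=H-\tfrac12(z,Lz)+\tfrac12\big(z-u,L(z-u)\big)+\sum_i\theta_i(z_i^2-z_*^2).
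\]
Cut the ring into two equal halves through two bonds, and rotate the right half by $\pi$ about the chain axis. The terms coupling the halves become
\[
-g\,v_{ij}\big[x_ix_j+y_iy_j+2(z_i-u_i)(z_j-u_j)\big].
\]
If $i$ and $j$ are at distances $r$ and $r'$ from the first cut, then
\[
v_{ij}=\int\frac{d\nu(\chi)}{1-\chi^N}\big[\chi^r\chi^{r'}+\chi^{N/2-r}\chi^{N/2-r'}\big].
\]
The coupling is therefore minus a positive mixture of products of a real function on the left with the corresponding function on the right. Expand its exponential in the Feynman-Kac formula for $\tr\,e^{-\beta H(\mathbf c)}$, apply the Cauchy-Schwarz inequality, and let $\beta\to\infty$. This gives $2E(\mathbf c)\ge E(\mathbf c^{L})+E(\mathbf c^{R})$, where $\mathbf c^L$ and $\mathbf c^R$ continue the left and right half of $\mathbf c$ by reflection.

Among the finitely many arrays with entries taken from $\mathbf c$, choose a minimizer of $E$ with the longest run of equal entries. Its reflections are also minimizers. Reflecting at the end of the run would lengthen the run, so this minimizer is constant. For a constant array, $u$ drops out. Then $E\ge E_0$, by a convex combination of $H\ge E_0$ and Eq.~(\ref{apriori}). Hence $H(\mathbf c)\ge E_0$, which is Eq.~(\ref{master}) with $f=Lu$.

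\subsection*{Exponential moments}

Let $\Ex$ and $\Pr$ refer to the stationary process $z_i(t)$ given by the Feynman-Kac formula in the state $\Psi$. Set
\begin{equation}
n=10^4,\qquad\ell^2=\tfrac32+\ln\frac n\pi=9.5656\ldots,\qquad\Gamma=\frac{g\ell^2}{50},\qquad\tau=\frac n{10\Gamma}.
\end{equation}
Since $g\ge4.967A$, we have $\Gamma\ge0.95A=2A(1-z_*^2)$. Let $\eta(\rho)=A\rho^8$ for $|\rho|>1$, and $\eta(\rho)=0$ otherwise.

Consider finitely many nonoverlapping space-time rectangles $Q=I\times[t_1,t_2]$. On each, choose a piecewise continuous $f_i(t)$ with $\sum_if_i(t)=0$, and a constant $0\le\theta\le U-A$. Choose also a continuous, piecewise smooth $\rho_i(t)$ that vanishes at $t_1$ and $t_2$. Define
\[
Y_Q=\exp\int_{t_1}^{t_2}\!dt\,\Big\{\sum_{i\in I}\Big[(f_i+\dot\rho_i)z_i+\theta(z_*^2-z_i^2)-\frac\Gamma2\rho_i^2-\eta(\rho_i)\Big]-\frac12(f,L_I^{-1}f)\Big\}.
\]
Then
\begin{equation}
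\Ex\prod_QY_Q\le1.\label{moment}
\end{equation}
To prove this, extend $f$, $\rho$ and $\theta$ by zero, and put $W_t=(f+\dot\rho,z)+\sum_i\theta_i(z_*^2-z_i^2)$. Let $\psi_t$ solve $\dot\psi_t=(E_0-H+W_t)\psi_t$, starting from $\Psi$ before all rectangles. At a time after all of them, $\Ex\,e^{\int W_tdt}=\langle\Psi|\psi_t\rangle$. We use an exponential weight~\cite{davies}, $\tilde\psi_t=e^{-(\rho,z)}\psi_t$. Since $A\ge C$,
\[
\mathrm{Re}\;e^{-(\rho,z)}He^{(\rho,z)}=H-\sum_i\rho_i^2\big[A(X_az_i)^2+C(X_cz_i)^2\big]\ge H-A\sum_i\rho_i^2(1-z_i^2).
\]
Write $1-z_i^2=(1-z_*^2)+(z_*^2-z_i^2)$. Where $|\rho_i|\le1$, absorb the second term by using Eq.~(\ref{master}) with $\theta_i+A\rho_i^2$ in place of $\theta_i$. Elsewhere, bound it by $\eta(\rho_i)$. This gives
\[
\frac d{dt}\ln\|\tilde\psi_t\|\le\frac12(f,L^{-1}f)+\sum_i\Big[\frac\Gamma2\rho_i^2+\eta(\rho_i)\Big].
\]
Integration and Eq.~(\ref{neu}) prove Eq.~(\ref{moment}).

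\subsection*{Block estimates}

A block consists of $n$ consecutive molecules during a time $\tau$. An overbar denotes the average over the block, and $M=\overline z$. We place blocks on a grid with steps $n/4$ and $\tau/4$, and measure grid distances in the maximum norm. A grid point is \emph{bad} if $|M|\le0.2$, or if $|M'-M|\ge0.4$ for the next block in space or in time. Otherwise it is \emph{good}. Good nearest neighbours have $M$ of the same sign. We show that, for points at mutual distances of at least $5$,
\begin{equation}
\Pr(m\text{ given points are all bad})\le w^m,\qquad w=0.0021.\label{bad}
\end{equation}

\emph{Small block averages.} Expand $z$ in the products $\phi_{jl}=\phi_j(i)\phi_l(t)$ of cosines, normalized by $\overline{\phi_{jl}^2}=1$. They have wave numbers $\pi j/n$, $0\le j<n$, and frequencies $\omega_l=\pi l/\tau$, $l\ge0$. The coefficients $\xi_{jl}=\overline{z\phi_{jl}}$ satisfy $\overline{z^2}=M^2+\sum\xi_{jl}^2$. Here and below the mode $(0,0)$ is excluded. With $L_j=L(\pi j/n)$, define
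\[
\lambda_{jl}=\frac1{n\tau(L_j+\omega_l^2/\Gamma)}=\frac1{10\pi^2(q_j^2+l^2)},\qquad q_j^2=\frac{n\tau L_j}{10\pi^2}.
\]
For $1\le j\le n$, Eq.~(\ref{L}) gives $q_j^2\ge j^2(1-\ell^{-2}\ln j)\ge j^{8/5}$. The last inequality holds at $j=1$ and $j=n$, and in between by convexity in $\ln j$. Since $q_j$ increases,
\[
\sum_{j=1}^{n-1}\frac1{q_j}\le1+\int_1^n\frac{dj}{j\sqrt{1-\ell^{-2}\ln j}}=1+2\ell^2\Big(1-\sqrt{1-\ell^{-2}\ln n}\Big)<16.45 .
\]
The values of the zeta function at $1.6$, $2.4$ and $3.2$ are below $2.31$, $1.41$ and $1.19$. Therefore
\begin{align*}
\sum\frac1{q_j^2+l^2}&=\frac{\pi^2}6+\sum_{j\ge1}\Big[\frac1{2q_j^2}+\frac{\pi\coth\pi q_j}{2q_j}\Big]<1.645+1.155+1.577\times16.45<28.8,\\
\sum\frac1{(q_j^2+l^2)^2}&\le\frac{\pi^4}{90}+\sum_{j\ge1}\Big[\frac1{q_j^4}+\frac\pi{4q_j^3}\Big]<3.4 .
\end{align*}

Let $s=4\pi^2$ and $\theta=s/(n\tau)$, which is less than $10^{-6}g<U-A$. For finitely many real numbers $t_{jl}$, choose
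\[
f=\sum t_{jl}\lambda_{jl}L_j\phi_{jl},\qquad\rho=\sum t_{jl}r_{jl},\qquad r_{jl}=\lambda_{jl}\frac{\omega_l}\Gamma\,\phi_j(i)\sqrt2\sin\omega_lt,
\]
with time measured from the start of the block. Then $f+\dot\rho=\sum t_{jl}\phi_{jl}/(n\tau)$, and
\[
Y_Q=\exp\Big[\sum\big(t_{jl}\xi_{jl}-\tfrac12\lambda_{jl}t_{jl}^2\big)+s\big(z_*^2-\overline{z^2}\big)-n\tau\,\overline{\eta(\rho)}\Big].
\]
Average over independent centred Gaussians $t_{jl}$ of variance $2s/(1-2s\lambda_{jl})$. This is possible because $2s\lambda_{jl}\le0.8$. Completing the square gives
\begin{equation}
\prod(1-2s\lambda_{jl})^{1/2}\,\exp\Big[s\Big(z_*^2-\overline{z^2}+\sum\xi_{jl}^2\Big)\Big]\;\Ex'\,e^{-n\tau\overline{\eta(\rho)}},\label{avg}
\end{equation}
where under $\Ex'$ the $t_{jl}$ are independent Gaussians of mean $2s\xi_{jl}$ and variance $2s$.

We treat the last factor by Jensen's inequality, as in PAC-Bayesian bounds~\cite{catoni}. At every point, $\sum r_{jl}^2\le40n^{-2}\sum\lambda_{jl}<1.2\times10^{-7}$. Also $\sum\xi_{jl}^2\le1$. So $\rho$ is Gaussian under $\Ex'$, with absolute mean below $0.028$ and standard deviation below $0.0031$. Hence $\Ex'\rho^8<0.04^8$. Since $An\tau\le n^2/9.5$, the last factor exceeds $e^{-0.001}$.

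Now let the set of modes increase to all of them. Equation~(\ref{moment}) survives the averaging and, by Fatou's lemma, the limit. For $0\le x\le1$ we have $-\ln(1-0.8x)\le0.8x+0.81x^2$. On the event $|M|\le0.2$, the lower limit of Eq.~(\ref{avg}) is thus at least $1/w_1$, where
\[
\ln w_1=-4\pi^2(0.525-0.04)+0.4\times28.8+0.405\times3.4+0.001,\qquad w_1<0.00195 .
\]

\emph{Large differences.} Let $Q$ be the union of two neighbouring blocks, and take $\theta=0$. Let $u$ be the difference of their indicator functions divided by $n\tau$, so that $M'-M=\int(u,z)\,dt$.

For a shift in time, take $f=0$ and $\dot\rho=\kappa u$ with $|\kappa|\le52$. Then $|\rho|\le|\kappa|/(4n)<1$, and $\Gamma\int\sum_i\rho_i^2\,dt\le\kappa^2\Gamma\tau/(16n)=\kappa^2/160$.

For a shift in space, take $\rho=0$ and $f=\kappa u$. Use Eq.~(\ref{L}) below $k_1=4\pi/n$ and the monotonicity of $L(k)$ above it. This gives $L_I^{-1}\le(D_I^{-1}+k_1^{-2})/[2g(\ell^2-\ln4)]$ on vectors with zero sum. The quantity $(u,D_I^{-1}u)$ is the sum of the squared partial sums of $u$, which is at most $n/(16\tau^2)$. Also $(u,u)=1/(2n\tau^2)$. Hence
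\[
\tau(u,L_I^{-1}u)\le\frac{\ell^2}{10(\ell^2-\ln4)}\Big(\frac1{16}+\frac1{32\pi^2}\Big)<0.0077 .
\]
The same bound holds for shorter shifts.

In both cases $Y_Q\ge\exp[\kappa(M'-M)-0.0077\kappa^2/2]$. Take $\kappa=\pm0.4/0.0077$. On the event $\pm(M'-M)\ge0.4$ we get $Y_Q\ge1/w_2$, with $w_2=e^{-0.16/0.0154}<3.1\times10^{-5}$.

There are five ways to be bad, each determined within a square of $5\times5$ grid steps. For points at mutual distances of at least $5$, these squares do not overlap. Apply Eq.~(\ref{moment}) and Markov's inequality to each assignment of one of the five ways to each point. Since $w_1+4w_2<w$, summing over the assignments proves Eq.~(\ref{bad}).

\subsection*{Peierls argument}

Take two grid points at the same time, at most half the ring apart. For large $N$, the region used below does not wrap around the ring. For a point $u$ on the segment joining them, let $d(u)$ be its distance to the nearer end. A $*$-path is a sequence of grid points with steps of length one, diagonals included. Let $\mathcal B_u$ be the event that a $*$-path of bad points leads from $u$ to distance $d(u)$.

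Given such a path, put $u_0=u$. Let $u_{m+1}$ be the point that follows the path's last visit within distance $4$ of $u_m$. This produces at least $\lfloor d(u)/5\rfloor+1$ bad points at mutual distances of at least $5$. Each is at distance exactly $5$ from its predecessor, which leaves $40$ choices. By Eq.~(\ref{bad}),
\begin{equation}
\sum_u\Pr(\mathcal B_u)\le2\sum_{d\ge0}w(40w)^{\lfloor d/5\rfloor}=\frac{10w}{1-40w}<0.023 .\label{peierls}
\end{equation}

Suppose that no $\mathcal B_u$ occurs. Then both ends are good, and every bad $*$-cluster that meets the segment is finite and lies strictly between them. We use the following fact~\cite{timar}. For a finite $*$-connected subset of $\mathbb Z^2$, the points that are $*$-adjacent to it and reachable from infinity by nearest-neighbour steps avoiding it form a set connected by nearest-neighbour steps. For a bad cluster, all these points are good. Following the segment and going around each cluster, we join the two ends by good nearest neighbours. Their block averages $M$ and $M'$ then have the same sign, and $MM'>0.04$.

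If the second block is not on the grid, we compare it with the preceding grid block, which adds at most $w$ to the probability of failure. Since $|MM'|\le1$, every pair of blocks at the same time satisfies
\[
\Ex\,MM'\ge0.04-1.04\,(0.023+0.0021)>0.01 .
\]
Averaging over the positions of both blocks gives $\Ex\,(\tau^{-1}\int_0^\tau P\,dt)^2>0.01$. By Jensen's inequality and stationarity, $\langle P^2\rangle>0.01$.

For the splitting, let $m=\lfloor N/(5n)\rfloor$. Take two blocks on the same molecules, displaced in time by $t=10^m\tau/4$. Repeat the argument with $d(u)$ replaced by $\min(d(u),5m)$, so that again nothing wraps around the ring. The sum in Eq.~(\ref{peierls}) increases by at most $(10^m+1)\,w\,(40w)^m\le2w$. Hence $\Ex\,MM'\ge0.04-1.04\times0.0272>0.01$. On the other hand,
\[
\Ex\,MM'=\langle\Phi|e^{-(t-\tau)(H-E_0)}|\Phi\rangle,\qquad\Phi=\frac1{n\tau}\int_0^\tau dt'\,e^{-t'(H-E_0)}\sum_{i=1}^nz_i\Psi .
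\]
The vector $\Phi$ is odd, is \emph{para} and has norm at most one. Therefore $E_{\rm odd}-E_0\le\ln(100)/(t-\tau)$. Since $\tau$ is a fixed multiple of $1/g$, this completes part (ii).

\twocolumngrid
\end{document}
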